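\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
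\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}
\newtheorem{set}[subsection]{Setting}
\newtheorem{nota}[subsection]{Notation}

\begin{document}

\title{Hartshorne's Comparison Problem in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a quasi-projective scheme over a complete non-archimedean field of characteristic $p>0$. We prove that if all coherent sheaves on $U$ have finite-dimensional cohomology above some degree, then their algebraic and rigid analytic cohomology agree above that degree. For smooth $U$, we prove the corresponding statement for vector bundles in low degrees. No assumption is made on the boundary of $U$. This solves Hartshorne's comparison problem over such fields. The method also shows that the cohomological dimension of a quasi-projective scheme does not increase under reduction modulo $p$, for almost all $p$.
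\end{abstract}

\maketitle

\section*{Introduction}

Suppose $K$ is either $\C$ or a field that is complete for a nontrivial non-archimedean absolute value, and $U$ is a quasi-projective scheme over $K$. For each coherent sheaf $\cF$ on $U$ there are comparison maps
$$\alpha^{i}_{\cF}: H^{i}(U,\cF) \rightarrow H^{i}(U^{an},\cF^{an}).$$
When $U$ is projective, all of them are bijective, by the theorems of Serre \cite{gaga} and K\"opf \cite{kopf}. This fails for the affine line. Nor is it enough for the group on the left to be finite-dimensional: Serre found a complex surface with only constant regular functions whose analytification is $\C^{*}\times \C^{*}$ \cite[Ch. VI]{Hart1}. Hartshorne \cite{Hart1,Hart2} considered three invariants which take all sheaves into account at once:
\begin{align*}
\cd(U) &= \min\{c \geq -1 : H^{i}(U,\cF)=0 \text{ for all $i>c$ and all coherent } \cF\},\\
\bq(U) &= \min\{c \geq -1 : \dim H^{i}(U,\cF)<\infty \text{ for all $i>c$ and all coherent } \cF\},\\
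\bp(U) &= \sup\{c \geq 0: \dim H^{i}(U,\cF)<\infty \text{ for all $i<c$ and all locally free } \cF\}.
\end{align*}
The problem of comparing algebraic and analytic cohomology in these ranges goes back to \cite[Ch. VI]{Hart1}, where $K=\C$, and was taken up by Umemura \cite{umemura}. By \emph{Hartshorne's comparison problem} over $K$ we mean the following general form of it. Is $\alpha^{i}_{\cF}$ bijective for $i>\bq(U)$? If $U$ is smooth and $\cF$ is locally free, is $\alpha^{i}_{\cF}$ bijective for $i<\bp(U)$?

The classical positive results rely on a description of the boundary. Siu \cite{Siu} treats low degrees when the boundary has large codimension, and Hartshorne \cite[Ch. VI]{Hart1} treats complements of smooth subvarieties of projective space. Umemura \cite{umemura} studies commutative algebraic groups. In rigid geometry, Maculan and Poineau \cite{MP} compare algebraic and analytic functions. The difficulty in general is that finite-dimensionality gives no estimates. It says that certain cocycles become coboundaries once enough poles are allowed, but it bounds neither the order of these poles nor the size of a primitive.

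In this paper, we solve both parts of the problem over every complete field of positive characteristic. We do not settle it in characteristic zero, and in particular not in its original setting $K=\C$ (see Remark \ref{rmkRoberts}).

\begin{thm}\label{thm.1}(Thm. \ref{thmHigh} and Thm. \ref{thmLow})
Suppose $K$ has characteristic $p>0$, and $U$ is a quasi-projective scheme over $K$.
\begin{enumerate}
\item For every coherent sheaf $\cF$, the map $\alpha^{i}_{\cF}$ is an isomorphism for $i>\bq(U)$.
\item If $U$ is smooth and $\cF$ is locally free, then $\alpha^{i}_{\cF}$ is an isomorphism for $i<\bp(U)$.
\end{enumerate}
\end{thm}

Both ranges are sharp (Example \ref{exSharp}). In the first part, $U$ may have arbitrary singularities. We obtain the following consequences, again for $K$ of characteristic $p>0$.

\begin{cor}(Cor. \ref{corVan})
For every coherent sheaf $\cF$ on a quasi-projective scheme $U$ over $K$,
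$$H^{i}(U^{an},\cF^{an})=0 \quad \text{for $i>\cd(U)$}.$$
\end{cor}

\begin{cor}(Cor. \ref{corCM})
Let $Y\subset \PP^{n}_{K}$ be a Cohen-Macaulay closed subscheme of pure codimension $r \geq 1$, and let $\cF$ be a locally free sheaf on $\PP^{n}_{K}\setminus Y$. Then $\alpha^{i}_{\cF}$ is an isomorphism for all $i\neq r-1$.
\end{cor}

For the proof, write $U=X\setminus D$ with $X$ projective and $D$ a Cartier divisor. We first show, over any field, that the finiteness hypothesis forces a single map
$$\cO_{X}(\lambda aD)\rightarrow \cO_{X}(bD)/\cO_{X}(aD)$$
to factor through a complex built from ample (or anti-ample) line bundles in a restricted range of degrees (Thm. \ref{thmFac}). We take $\lambda=p$, extend the factorization to a model over the valuation ring, and pull it back by powers of Frobenius. The result is a procedure that lowers the pole order of a cocycle from $m$ to $m/p$, using poles of order $O(m)$ and multiplying norms by at most an exponential in $m$. An iteration then removes essential singularities.

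Combining a resolution of the diagonal with Frobenius is an idea taken from Totaro's work on $q$-ample line bundles \cite{totaro}, which builds on Arapura's Frobenius amplitude \cite{arapura}. There, it is applied to cohomology groups that vanish. Here only certain maps vanish, and we compose them in the manner of Kelly's ghost lemma \cite{kelly}. That Frobenius imposes finiteness on local cohomology is due to Peskine and Szpiro \cite{PS}, Hartshorne and Speiser \cite{HS}, and Lyubeznik \cite{lyubeznik}.

The factorization also has a purely algebraic application, which includes schemes of characteristic zero.

\begin{thm}(Thm. \ref{thmFam})
Let $A$ be a Noetherian domain, $\eta$ the generic point of $\Spec A$, and $\cU$ a quasi-projective scheme over $A$. There is a dense open subset of $\Spec A$ in which every point $z$ of positive residue characteristic satisfies
$$\cd(\cU_{z})\leq \cd(\cU_{\eta}).$$
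\end{thm}

\section{A Factorization Theorem}

\begin{set}\label{set1}
In this section, $K$ is an arbitrary field. Let $X$ be a projective scheme of dimension $n$ over $K$, with a very ample sheaf $\cO(1)$. Let $D$ be an effective Cartier divisor on $X$ and $U=X\setminus D$. For integers $a\leq b$, we consider the complex
$$Q_{a,b}=[\cO_{X}(aD)\rightarrow \cO_{X}(bD)]$$
placed in degrees $-1$ and $0$. There are natural maps $\cO_{X}(bD)\rightarrow Q_{a,b}$, and $Q_{a,b}\rightarrow Q_{a',b'}$ for $a\leq a'$ and $b\leq b'$.
\end{set}

\begin{nota}\label{nota1}
If $\Sigma$ is a set of objects in a triangulated category, then $\langle \Sigma\rangle$ will denote the class of objects obtained from $\Sigma$ and $0$ by finitely many extensions. No shifts are allowed. In the derived category of $X$, we set
$$\cP^{\leq q}=\langle \cO(k)[-t] : k>0,\ t\leq q\rangle \quad \text{and} \quad \cN^{\geq q}=\langle \cO(k)[-t] : k<0,\ t\geq q\rangle.$$
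The duality $E\mapsto E^{\vee}$ on perfect complexes sends $\cP^{\leq q}$ to $\cN^{\geq -q}$. We say that a map factors through a class if it factors through one of its objects.
\end{nota}

\begin{lemma}\label{lemGhost}
Let $A_{\nu}\rightarrow B_{\nu}\rightarrow C_{\nu}$, for $\nu=0,1,2$, be exact triangles, with a morphism of triangles from each to the next. If $C_{0}\rightarrow C_{1}$ and $A_{1}\rightarrow A_{2}$ factor through $\langle\Sigma\rangle$, then so does $B_{0}\rightarrow B_{2}$.
\end{lemma}

\begin{proof}
Write the factorizations as $C_{0}\rightarrow S\rightarrow C_{1}$ and $A_{1}\rightarrow S'\rightarrow A_{2}$. Let $B'$ be a homotopy pullback of $B_{1}\rightarrow C_{1}\leftarrow S$. By \cite[\S 1.4]{neeman}, there is an exact triangle $A_{1}\rightarrow B'\rightarrow S$ such that $A_{1}\rightarrow B'\rightarrow B_{1}$ is the given map. Let $B''$ be a homotopy pushout of $S'\leftarrow A_{1}\rightarrow B'$. There is an exact triangle $S'\rightarrow B''\rightarrow S$, so $B''\in\langle\Sigma\rangle$.

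The maps $B_{0}\rightarrow B_{1}$ and $B_{0}\rightarrow C_{0}\rightarrow S$ agree in $C_{1}$. Hence $B_{0}\rightarrow B_{1}$ lifts to $B'$. The maps $B'\rightarrow B_{1}\rightarrow B_{2}$ and $S'\rightarrow A_{2}\rightarrow B_{2}$ agree on $A_{1}$. Hence $B'\rightarrow B_{2}$ extends to $B''$.
\end{proof}

\begin{prop}\label{propDiag}
Let $r=2n+3$. There is a finite set $J\subset \Z$ with the following property. Let $q\in \Z$, and let
$$E_{0}\rightarrow E_{1}\rightarrow \cdots\rightarrow E_{r}$$
be maps between complexes of vector bundles on $X$ placed in degrees $[-1,1]$. Assume that
$$H^{l}(X,E_{\nu-1}(-j))\rightarrow H^{l}(X,E_{\nu}(-j))$$
is zero for all $l>q$, $j\in J$, and $1\leq \nu\leq r$. Then $E_{0}\rightarrow E_{r}$ factors through $\cP^{\leq q}$.
\end{prop}

\begin{proof}
Let $\Delta\subset X\times X$ be the diagonal. Choose an exact sequence
$$0\rightarrow Z\rightarrow P^{-(r-1)}\rightarrow\cdots\rightarrow P^{0}\rightarrow \cO_{\Delta}\rightarrow 0$$
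in which $P^{-t}$ is a finite sum of copies of $\cO(-d_{t})\boxtimes\cO(-d_{t})$. The line bundle $\cO(-d)\boxtimes\cO(d)$ is trivial on $\Delta$. After tensoring with it for $d\gg 0$, we may assume $P^{-t}$ is a sum of copies of $\cO(-j_{t})\boxtimes\cO(k_{t})$ with $k_{t}>0$. Let $J=\{j_{0},\dots,j_{r-1}\}$.

For a complex $G$ on $X\times X$, set $\Phi_{G}(E)=\bR pr_{2*}(pr_{1}^{*}E\otimes G)$. There is an exact triangle
$$\Phi_{P}(E_{0})\rightarrow E_{0}\rightarrow \Phi_{Z}(E_{0})[r].$$
The last term has cohomology sheaves in degrees at most $n+1-r$. Therefore $\bR\Gamma(X,E_{0}^{\vee}\otimes\Phi_{Z}(E_{0})[r])$ is concentrated in degrees at most $2n+2-r=-1$, and the second map of the triangle is zero. So $\Phi_{P}(E_{0})\rightarrow E_{0}$ has a section. Since the map $\Phi_{P}(E)\rightarrow E$ is natural in $E$, it suffices to show that $\Phi_{P}(E_{0})\rightarrow\Phi_{P}(E_{r})$ factors through $\cP^{\leq q}$.

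By flat base change, $\Phi_{P^{-t}}(E)[t]$ is naturally a sum of copies of
$$\bR\Gamma(X,E(-j_{t}))\otimes_{K}\cO(k_{t})[t].$$
In the derived category of $K$, objects and maps are determined by their cohomology. By the hypothesis, each map $\Phi_{P^{-t}}(E_{\nu-1})[t]\rightarrow\Phi_{P^{-t}}(E_{\nu})[t]$ thus factors through a finite sum of objects $\cO(k_{t})[t-l]$ with $l\leq q$. These belong to $\cP^{\leq q}$.

Let $\Phi_{t}$ be the functor attached to the subcomplex $[P^{-t}\rightarrow\cdots\rightarrow P^{0}]$ of $P$, with $\Phi_{-1}=0$. There are natural exact triangles
$$\Phi_{t-1}(E)\rightarrow\Phi_{t}(E)\rightarrow\Phi_{P^{-t}}(E)[t].$$
Apply Lemma \ref{lemGhost} to these triangles for $E=E_{r-t-1},\,E_{r-t},\,E_{r}$. By induction on $t$, the map $\Phi_{t}(E_{r-t-1})\rightarrow\Phi_{t}(E_{r})$ factors through $\cP^{\leq q}$. The case $t=r-1$ proves the proposition.
\end{proof}

\begin{defn}\label{defAdm}
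An integer $i$ is \emph{admissible} for $(X,D)$ if one of the following holds.
\begin{enumerate}
\item[(a)] $H^{l}(U,\cO_{U}(j))$ is finite-dimensional for all $l\geq i$ and $j\in\Z$.
\item[(b)] $X$ is Cohen-Macaulay of pure dimension $n$, and $H^{l}(U,\omega_{U}(j))$ is finite-dimensional for all $l\leq i$ and $j\in\Z$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thmFac}
Assume $i$ is admissible, and let $\lambda\geq 1$ be an integer. There are integers $a\geq 1$ and $b\geq \lambda a$ such that the natural map
$$\cO_{X}(\lambda aD)\rightarrow Q_{a,b}$$
factors through $\cP^{\leq i-1}$ in case (a), and through $\cN^{\geq i+1-n}$ in case (b).
\end{thm}

\begin{proof}
Let $r$ and $J$ be as in Proposition \ref{propDiag}. For a perfect complex $E$, define a finite-dimensional vector space by
$$T(E)=\bigoplus_{j\in J}\bigoplus_{l\geq i}H^{l}(X,E(-j)) \ \text{ in case (a)}, \qquad T(E)=\bigoplus_{j\in J}\bigoplus_{l\leq i}H^{l}(X,E\otimes\omega_{X}(j)) \ \text{ in case (b)}.$$
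Let $V_{a}=\varinjlim_{b}T(Q_{a,b})$. For any coherent sheaf $\cG$ on $X$ we have $\varinjlim_{b}H^{l}(X,\cG(bD))=H^{l}(U,\cG)$, and so there is an exact sequence
$$H^{l}(U,\cG)\rightarrow\varinjlim_{b}H^{l}(X,Q_{a,b}\otimes\cG)\rightarrow H^{l+1}(X,\cG(aD)).$$
Since $i$ is admissible, each $V_{a}$ is finite-dimensional. We also have $\varinjlim_{a}V_{a}=0$, because $Q_{b,b}$ is acyclic. So there are integers $0=a_{0}<a_{1}<\cdots<a_{r}$ such that each map $V_{a_{\nu-1}}\rightarrow V_{a_{\nu}}$ is zero.

Set $a=a_{r}$ and $b_{0}=\lambda a$. Since $T$ takes finite-dimensional values, we can successively choose $b_{0}\leq b_{1}\leq\cdots\leq b_{r}=b$ such that $T$ annihilates each map in the sequence
\begin{equation}\label{eqChain}
Q_{a_{0},b_{0}}\rightarrow Q_{a_{1},b_{1}}\rightarrow\cdots\rightarrow Q_{a_{r},b_{r}}.
\end{equation}
In case (a), the composition factors through $\cP^{\leq i-1}$ by Proposition \ref{propDiag}. In case (b), Serre duality shows that each map in the dual of \eqref{eqChain} induces zero on $H^{l}(X,\bullet\otimes\cO(-j))$ for $l\geq n-i$ and $j\in J$. Hence the dual of the composition factors through $\cP^{\leq n-i-1}$, and the composition itself factors through $\cN^{\geq i+1-n}$. To finish, compose with $\cO_{X}(\lambda aD)\rightarrow Q_{a_{0},b_{0}}$.
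\end{proof}

Factorizations of this kind extend to models.

\begin{lemma}\label{lemSpread}
Let $A$ be a domain with fraction field $K$, and $\cY$ a projective scheme over $A$. Let $\Sigma$ be a set of perfect complexes on $\cY$, and $u$ a map of perfect complexes on $\cY$. If $u_{K}$ factors through $\langle\Sigma_{K}\rangle$, then there is a nonzero $f\in A$ such that $fu$ factors through $\langle\Sigma\rangle$.
\end{lemma}

\begin{proof}
For perfect complexes $E$ and $E'$ on $\cY$, flat base change gives
\begin{equation}\label{eqHom}
\Hom(E,E')\otimes_{A}K\cong\Hom(E_{K},E'_{K}).
\end{equation}
Multiplying a map by an element of $K^{*}$ does not change the isomorphism class of its cone. By induction on the number of extensions, every object of $\langle\Sigma_{K}\rangle$ is therefore isomorphic to $S_{K}$ for some $S\in\langle\Sigma\rangle$. By \eqref{eqHom}, nonzero multiples of the two maps in the factorization extend to $\cY$. Their composition differs from a nonzero multiple of $u$ by an $A$-torsion element, which one more multiplication kills.
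\end{proof}

\section{Frobenius and Integral Models}

\begin{set}\label{set2}
In this section and the next two, $K$ is a field of characteristic $p>0$, complete for a nontrivial non-archimedean absolute value. Let $R$ be its valuation ring, and fix $\pi\in R$ with $0<|\pi|<1$.

Let $X$, $D$ and $U$ be as in Setting \ref{set1}. Choose a very ample line bundle $M$ on $X$ such that $M(D)$ is also very ample. These embed $X$ in $\PP^{N_{1}}_{K}\times\PP^{N_{2}}_{K}$. Let $\cX$ be the scheme-theoretic closure of $X$ in $\PP^{N_{1}}_{R}\times\PP^{N_{2}}_{R}$. We take $\cO(1)$ to be given by the Segre embedding $\cX\subset\PP^{N}_{R}$, and we may assume $N\geq 1$. The line bundle $\cL=\cO_{\cX}(-1,1)$ extends $\cO_{X}(D)$. After rescaling the isomorphism $\cL_{K}\cong\cO_{X}(D)$, the canonical section of $\cO_{X}(D)$ extends to a section $s$ of $\cL$. We denote
$$\cQ_{a,b}=[\cL^{a}\xrightarrow{\ s^{b-a}\ }\cL^{b}].$$
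\end{set}

The scheme $\cX$ is flat and of finite type over the valuation ring $R$, hence of finite presentation. It follows that $\cO_{\cX}$ is a perfect complex on $\PP^{N}_{R}$, and that $\bR\Gamma(\cX,E)$ is a perfect complex of $R$-modules for every vector bundle $E$ on $\cX$ \cite{stacks}. Nothing is assumed about the special fiber, and $s$ may vanish on some of its components.

\begin{lemma}\label{lemSerre}
There are integers $c_{1}$ and $m_{1}$ such that the following hold for all $m\geq m_{1}$ and all $R$-modules $\Lambda$.
\begin{enumerate}
\item $\pi^{c_{1}}H^{l}(\cX,\cO(m)\otimes_{R}\Lambda)=0$ for $l>0$.
\item If $X$ is Cohen-Macaulay of pure dimension $n$, then $\pi^{c_{1}}H^{l}(\cX,\cO(-m)\otimes_{R}\Lambda)=0$ for $l<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cG$ be a coherent sheaf on $\PP^{N}_{K}$. Truncate a resolution of $\cG$ by sums of line bundles to obtain a complex $P$ in degrees $[-N,0]$ and an exact triangle $P\rightarrow\cG\rightarrow Z[N+1]$, where $Z$ is a sheaf. Since $\mathrm{Ext}^{N+1}(\cG,Z)=0$, the sheaf $\cG$ is a direct summand of $P$ in the derived category.

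Take $\cG=\cO_{X}$. By Lemma \ref{lemSpread}, multiplication by a power of $\pi$ on $\cO_{\cX}$ factors, on $\PP^{N}_{R}$, through an object
$$S\in\langle\cO(k)[-t] : k\in\Z,\ t\leq 0\rangle.$$
The cohomology of projective space shows that $H^{l}(\PP^{N}_{R},S(m)\otimes^{\mathbf{L}}_{R}\Lambda)=0$ for $l>0$, once $m$ exceeds a bound independent of $\Lambda$. This proves (1).

If $X$ is Cohen-Macaulay of pure dimension $n$, then the dual of $\cO_{X}$ on $\PP^{N}_{K}$ is $\cG[n-N]$ for a sheaf $\cG$. Applying the first paragraph to $\cG$ and dualizing, we see that $\cO_{X}$ is a direct summand of a bounded complex of sums of line bundles placed in degrees at least $n-N$. So a power of $\pi$ on $\cO_{\cX}$ factors through an object
$$S'\in\langle\cO(k)[-t] : k\in\Z,\ t\geq n-N\rangle.$$
A negative line bundle on $\PP^{N}_{R}$, tensored with $\Lambda$, has cohomology only in degree $N$. Hence $S'(-m)\otimes^{\mathbf{L}}_{R}\Lambda$ has no cohomology in degrees less than $n$, for $m\gg0$ independent of $\Lambda$. This proves (2).
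\end{proof}

The next proposition is the only step in the proof of Theorem \ref{thm.1} that uses the characteristic.

\begin{prop}\label{propFrob}
Assume $i$ is admissible, and let $k\in\Z$. There are positive integers $a$, $b\geq pa$, $c$ and $e_{0}$ with the following property. If $h=p^{e}$ with $e\geq e_{0}$, and $\Lambda$ is any $R$-module, then the natural map
$$H^{i}(\cX,\cL^{pah}(k)\otimes_{R}\Lambda)\rightarrow H^{i}(\cX,\cQ_{ah,bh}(k)\otimes_{R}\Lambda)$$
is annihilated by $\pi^{ch}$.
\end{prop}

\begin{proof}
Take $a$ and $b$ from Theorem \ref{thmFac} with $\lambda=p$, and let $\iota_{h}:\cL^{pah}\rightarrow\cQ_{ah,bh}$ be the natural map of complexes. By Lemma \ref{lemSpread}, some multiple $\pi^{c_{0}}\iota_{1}$ factors through an iterated extension of objects
$$\cO_{\cX}(k_{1})[-t_{1}],\ \dots,\ \cO_{\cX}(k_{w})[-t_{w}].$$
Here $k_{\mu}>0$ and $t_{\mu}\leq i-1$ in case (a), while $k_{\mu}<0$ and $t_{\mu}\geq i+1-n$ in case (b).

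Apply the derived pullback by the $e$th power of the absolute Frobenius of $\cX$. It raises line bundles, the section $s$, and the function $\pi$ to the $h$th power. Therefore $\pi^{c_{0}h}\iota_{h}$ factors through an iterated extension $S_{h}$ of the $w$ objects $\cO_{\cX}(k_{\mu}h)[-t_{\mu}]$.

We have $i-t_{\mu}>0$ in case (a), and $i-t_{\mu}<n$ in case (b). By Lemma \ref{lemSerre}, there is $e_{0}$ such that $\pi^{c_{1}}$ annihilates each group $H^{i-t_{\mu}}(\cX,\cO(k_{\mu}h+k)\otimes_{R}\Lambda)$ for $e\geq e_{0}$. So $\pi^{wc_{1}}$ annihilates $H^{i}(\cX,S_{h}(k)\otimes^{\mathbf{L}}_{R}\Lambda)$, and any positive $c\geq c_{0}+wc_{1}$ will do.
\end{proof}

\section{Cochains with Essential Singularities}

We remain in Setting \ref{set2}, and we fix $k\in\Z$. For the standard facts on Banach spaces and affinoid algebras used below, see \cite{BGR}.

\begin{nota}\label{nota2}
Choose a finite cover of $\cX$ by affine open subsets on which $\cL$ and $\cO(1)$ are trivial. For $m\geq 0$, let $C^{\circ}_{m}$ be the termwise $\pi$-adic completion of the alternating \v{C}ech complex of $\cL^{m}(k)$, and let $C_{m}=C^{\circ}_{m}[1/\pi]$. This is a complex of Banach spaces, whose topology is defined by
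$$\|x\|_{m}=\inf\{|\pi|^{l} : l\in\Z,\ x\in\pi^{l}C^{\circ}_{m}\}.$$
The differential $d$ and the maps $s:C_{m}\rightarrow C_{m+1}$ do not increase these norms.

The generic fibers of the completed charts form a finite cover of $X^{an}$ by affinoids $W_{\beta}$. Let $\cC$ be the \v{C}ech complex of $\cO_{U^{an}}(k)$ for the cover by the sets $W_{\beta}\setminus D$.
\end{nota}

The algebraic \v{C}ech complex of $\cL^{m}(k)$ has $\pi$-torsion-free terms, so $C^{\circ}_{m}$ computes its derived completion. A perfect complex of $R$-modules is already derived complete. Hence
\begin{equation}\label{eqGaga}
H^{l}(C^{\circ}_{m})=H^{l}(\cX,\cL^{m}(k)) \quad \text{and} \quad \varinjlim_{m}H^{l}(C_{m})=H^{l}(U,\cO_{U}(k)).
\end{equation}
In particular, $C_{m}$ has finite-dimensional cohomology. By the open mapping theorem, its differentials have closed image and are open onto their image.

Call a sequence of cochains $x_{m}\in C_{m}$ of a fixed degree \emph{rapid} if $\|x_{m}\|_{m}^{1/m}\rightarrow 0$.

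\begin{lemma}\label{lemCech}
The complex $\cC$ computes $H^{*}(U^{an},\cO(k))$, and the natural maps $C_{m}\rightarrow\cC$ have the following properties.
\begin{enumerate}
\item If $(x_{m})$ is rapid, then $\sum x_{m}$ converges in $\cC$. Every element of $\cC$ is such a sum.
\item There is a constant $\gamma\geq 1$ such that, if $x\in C_{m}$ equals $\sum_{j>m}x_{j}$ in $\cC$ for a rapid sequence $(x_{j})$, then
$$\|x\|_{m}\leq\sup_{j>m}\gamma^{j}\|x_{j}\|_{j}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be an intersection of some of the $W_{\beta}$, with affinoid algebra $B$. Using trivializations on the model, we regard $s$ as an element of $B$. The corresponding component of $C_{m}$ is then $B$, with a norm independent of $m$, and it maps to $\cO(W\setminus D)$ by $f\mapsto fs^{-m}$.

The space $W\setminus D$ is the closed subspace $sT=1$ of the quasi-Stein space $W\times\mathbb{A}^{1,an}$. By Kiehl's Theorem B \cite{kiehl}, coherent sheaves on it have no higher cohomology, which gives the first assertion. By the same theorem,
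$$\cO(W\setminus D)=B\{\{T\}\}/(1-sT), \quad \text{where } B\{\{T\}\}=\Big\{\sum f_{j}T^{j} : \|f_{j}\|^{1/j}\rightarrow 0\Big\}.$$
This proves (1).

Since $D$ is a Cartier divisor, $s$ is a nonzerodivisor in $B$. Ideals of $B$ are closed, so there is $\gamma\geq1$ with $\|f\|\leq\gamma\|sf\|$ for all $f\in B$. We choose one $\gamma$ for all $W$. Now suppose $f=\sum_{l\geq1}f_{m+l}s^{-l}$ on $W\setminus D$. Then
$$f-\sum_{l\geq1}f_{m+l}T^{l}=(1-sT)\sum_{l\geq0}g_{l}T^{l} \quad \text{in } B\{\{T\}\}.$$
Thus $g_{0}=f$ and $sg_{l-1}=g_{l}+f_{m+l}$, which gives $\|g_{l-1}\|\leq\gamma\max(\|g_{l}\|,\|f_{m+l}\|)$. Since $\gamma^{l}\|g_{l}\|\rightarrow0$, iterating gives $\|f\|\leq\sup_{l\geq 1}\gamma^{l}\|f_{m+l}\|$. This proves (2).
\end{proof}

By (2), the maps $C_{m}\rightarrow\cC$ are injective. From now on we regard the $C_{m}$ as an increasing sequence of subcomplexes of $\cC$. Under \eqref{eqGaga}, the comparison map for $\cO_{U}(k)$ is induced by the inclusion $\bigcup_{m}C_{m}\subset\cC$.

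\subsection*{Lowering the Pole Order}

A truncation of an analytic cocycle is only approximately closed. For this reason, the next proposition is stated for arbitrary cochains.

\begin{prop}\label{propEst}
Assume $i$ is admissible. There are integers $m_{0}\geq1$ and $b\geq2$, and a real number $\Gamma\geq1$, such that for all $m\geq m_{0}$, every $x\in C^{i}_{m}$ can be written as
$$x=dy+t+u, \qquad y\in C^{i-1}_{bm}, \quad t\in C^{i}_{m_{0}}, \quad u\in C^{i}_{bm}, \quad dt=0,$$
with
$$\max(\|y\|_{bm},\|t\|_{m_{0}})\leq\Gamma^{m}\|x\|_{m} \quad \text{and} \quad \|u\|_{bm}\leq\Gamma^{m}\|dx\|_{m}.$$
\end{prop}

\begin{proof}
Let $a,b,c,e_{0}$ be as in Proposition \ref{propFrob}, and set $\Gamma_{0}=|\pi|^{-c}$ and $m_{0}=ap^{e_{0}}$.\\

$\underline{\text{Step 1}}$: Let $h=p^{e}$ with $e\geq e_{0}$. We claim that every $x\in C^{i}_{pah}$ can be written as $x=dy+x'+u$, with $y,u\in C_{bh}$ and $x'\in C_{ah}$, in such a way that
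\begin{equation}\label{eqStep}
\max(\|y\|_{bh},\|x'\|_{ah})\leq\Gamma_{0}^{h}\|x\|_{pah} \quad \text{and} \quad \max(\|u\|_{bh},\|dx'\|_{ah})\leq\Gamma_{0}^{h}\|dx\|_{pah}.
\end{equation}
After multiplying by a power of $\pi$, we may assume $\|x\|_{pah}=1$. Write $\|dx\|_{pah}=|\pi|^{l}$ with $0\leq l\leq\infty$, and let $\Lambda=R/\pi^{l}$, where $\pi^{\infty}=0$. Then $x$ defines a class in $H^{i}(\cX,\cL^{pah}(k)\otimes\Lambda)$. The hypercohomology of $\cQ_{ah,bh}(k)\otimes\Lambda$ is computed by the cone of
$$C^{\circ}_{ah}/\pi^{l}\rightarrow C^{\circ}_{bh}/\pi^{l}.$$
For $l=\infty$, both statements use \eqref{eqGaga}. The differential of the cone is $(y,x')\mapsto(dy+x',-dx')$. By Proposition \ref{propFrob}, the cocycle $(\pi^{ch}x,0)$ is a coboundary. So there are $y_{1}\in C^{\circ}_{bh}$ and $x_{1}\in C^{\circ}_{ah}$ with
$$\pi^{ch}x-dy_{1}-x_{1}\in\pi^{l}C^{\circ}_{bh} \quad \text{and} \quad dx_{1}\in\pi^{l}C^{\circ}_{ah}.$$
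Dividing by $\pi^{ch}$ proves the claim.\\

$\underline{\text{Step 2}}$: Let $x\in C^{i}_{m}$ with $m\geq m_{0}$. Let $e\geq e_{0}$ be the smallest integer with $m\leq ap^{e}$, so that $p^{e}\leq pm$. Starting from $x_{e}=x$, apply Step 1 for $j=e-1,\dots,e_{0}$ to write
$$x_{j+1}=dy_{j}+x_{j}+u_{j}, \qquad x_{j}\in C_{ap^{j}}, \quad y_{j},u_{j}\in C_{bp^{j}}\subset C_{bm}.$$
The product of the constants in \eqref{eqStep} is at most $\Gamma_{0}^{pm}$, because $\sum_{j<e}p^{j}\leq p^{e}$. Hence the norms of the $y_{j}$ and of $x_{e_{0}}$ are at most $\Gamma_{0}^{pm}\|x\|_{m}$. Likewise, the norms of the $u_{j}$ and of $dx_{e_{0}}$ are at most $\Gamma_{0}^{pm}\|dx\|_{m}$.

The differential of $C_{m_{0}}$ is open onto its image. So there is a constant $\kappa\geq1$, independent of $x$ and $m$, and an element $u'\in C^{i}_{m_{0}}$ with $du'=dx_{e_{0}}$ and $\|u'\|_{m_{0}}\leq\kappa\|dx_{e_{0}}\|_{m_{0}}$. The proposition holds with
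$$y=\sum y_{j}, \qquad t=x_{e_{0}}-u', \qquad u=u'+\sum u_{j}, \qquad \Gamma=\kappa\Gamma_{0}^{p}.$$
\end{proof}

\subsection*{Convergence}

\begin{prop}\label{propLine}
If $i$ is admissible, then the map
$$H^{i}(U,\cO_{U}(k))\rightarrow H^{i}(U^{an},\cO_{U^{an}}(k))$$
is an isomorphism.
\end{prop}

\begin{proof}
Let $m_{0}$, $b$ and $\Gamma$ be as in Proposition \ref{propEst}.\\

$\underline{\text{Surjectivity}}$: Let $x\in\cC^{i}$ be a cocycle. Write $x=\sum x_{j}$ with $(x_{j})$ rapid, and set $\sigma_{m}=\sum_{j\leq m}x_{j}$. Since $d\sigma_{m}=-\sum_{j>m}dx_{j}$, Lemma \ref{lemCech}(2) shows that the sequence $(d\sigma_{m})$ is rapid.

Let $m_{\nu}=b^{\nu}m_{0}$. We define $v_{\nu}\in C^{i}_{m_{\nu}}$ recursively, beginning with $v_{0}=\sigma_{m_{0}}$. Given $v_{\nu}$, use Proposition \ref{propEst} to write
$$v_{\nu}=dy_{\nu}+t_{\nu}+u_{\nu},$$
and set
$$v_{\nu+1}=u_{\nu}+\sigma_{m_{\nu+1}}-\sigma_{m_{\nu}}.$$
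By induction,
\begin{equation}\label{eqSum}
\sigma_{m_{\nu}}=v_{\nu}+\sum_{\mu<\nu}(dy_{\mu}+t_{\mu}).
\end{equation}
In particular $dv_{\nu}=d\sigma_{m_{\nu}}$. Therefore,
$$\|v_{\nu+1}\|_{m_{\nu+1}}\leq\max\Big(\Gamma^{m_{\nu}}\|d\sigma_{m_{\nu}}\|_{m_{\nu}},\ \sup_{j>m_{\nu}}\|x_{j}\|_{j}\Big).$$
The $m_{\nu}$th root of the right-hand side tends to zero. Since $m_{\nu+1}/m_{\nu}=b$ is constant, we obtain $\|v_{\nu}\|_{m_{\nu}}^{1/m_{\nu}}\rightarrow0$. The first estimate of Proposition \ref{propEst} now gives
$$\|y_{\nu}\|_{m_{\nu+1}}^{1/m_{\nu+1}}\rightarrow0 \quad \text{and} \quad \|t_{\nu}\|_{m_{0}}\rightarrow0.$$
So $v_{\nu}\rightarrow0$ in $\cC$, the series $y=\sum y_{\nu}$ converges in $\cC$, and $t=\sum t_{\nu}$ converges to a cocycle of $C_{m_{0}}$. Passing to the limit in \eqref{eqSum} gives $x=dy+t$. Thus the class of $x$ is algebraic.\\

$\underline{\text{Injectivity}}$: Let $x\in\bigcup_{m}C^{i}_{m}$, and suppose $x=dy$ with $y\in\cC^{i-1}$. Write $y=\sum y_{j}$ with $(y_{j})$ rapid. For $m\gg0$, the cocycle
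$$w_{m}=x-\sum_{j\leq m}dy_{j}=\sum_{j>m}dy_{j}$$
lies in $C_{m}$ and has the same class as $x$ in $H^{i}(U,\cO_{U}(k))$. The sequence $(w_{m})$ is rapid by Lemma \ref{lemCech}(2).

Apply Proposition \ref{propEst} to $w_{m}$. The term $u$ vanishes because $dw_{m}=0$. We obtain cocycles $t_{m}\in C^{i}_{m_{0}}$ with the same class as $x$ in $H^{i}(U,\cO_{U}(k))$, and
$$\|t_{m}\|_{m_{0}}\leq\Gamma^{m}\|w_{m}\|_{m}\rightarrow0.$$
The space $H^{i}(C_{m_{0}})$ is finite-dimensional and Hausdorff. Hence the preimage of $[x]$ under $H^{i}(C_{m_{0}})\rightarrow H^{i}(U,\cO_{U}(k))$ is a closed affine subspace. It contains the classes $[t_{m}]$, which tend to $0$. So it contains $0$, and $[x]=0$.
\end{proof}

\section{The Comparison Theorems}

\begin{thm}\label{thmHigh}
Let $U$ be a quasi-projective scheme over $K$, and $\cF$ a coherent sheaf on $U$. Then $\alpha^{i}_{\cF}$ is an isomorphism for $i>\bq(U)$.
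\end{thm}

\begin{proof}
By blowing up the boundary in a projective compactification, we may write $U=X\setminus D$ as in Setting \ref{set2}. Every $i>\bq(U)$ is admissible, by case (a) of Definition \ref{defAdm}. By Proposition \ref{propLine}, the theorem holds for finite sums of the sheaves $\cO_{U}(k)$.

We prove it for all $\cF$ by descending induction on $i$. For $i\gg0$ both sides vanish, the analytic side because the finite cover by the sets $W_{\beta}\setminus D$ is acyclic for coherent sheaves. Let $i>\bq(U)$, and choose an exact sequence
$$0\rightarrow\cF'\rightarrow P\rightarrow\cF\rightarrow0,$$
where $P$ is a finite sum of sheaves $\cO_{U}(k)$. Compare the exact sequence
$$H^{i}(U,\cF')\rightarrow H^{i}(U,P)\rightarrow H^{i}(U,\cF)\rightarrow H^{i+1}(U,\cF')\rightarrow H^{i+1}(U,P)$$
with its analytic counterpart. The maps $\alpha^{i}_{P}$, $\alpha^{i+1}_{\cF'}$ and $\alpha^{i+1}_{P}$ are bijective, so $\alpha^{i}_{\cF}$ is surjective. As $\cF$ was arbitrary, $\alpha^{i}_{\cF'}$ is surjective as well. By the five lemma, $\alpha^{i}_{\cF}$ is injective.
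\end{proof}

For low degrees, we need a Cohen-Macaulay compactification. \v{C}esnavi\v{c}ius \cite{ces} proved that for every scheme $X$ of finite type over a field, there is a projective birational morphism $X'\rightarrow X$, with $X'$ Cohen-Macaulay, which is an isomorphism over the Cohen-Macaulay locus of $X$.

\begin{thm}\label{thmLow}
Let $U$ be a smooth quasi-projective scheme over $K$, and $\cF$ a locally free sheaf of finite rank on $U$. Then $\alpha^{i}_{\cF}$ is an isomorphism for $i<\bp(U)$.
\end{thm}

\begin{proof}
We may assume $U$ is connected, of dimension $n$. Take an integral projective compactification whose boundary is a Cartier divisor, and apply the theorem of \v{C}esnavi\v{c}ius. We obtain a Cohen-Macaulay projective scheme $X$ containing $U$ as a dense open subset. Since $X$ has no embedded points, the boundary pulls back to an effective Cartier divisor $D$, and $U=X\setminus D$. The sheaves $\omega_{U}(j)$ are invertible, so every $i<\bp(U)$ is admissible by case (b) of Definition \ref{defAdm}. By Proposition \ref{propLine}, the theorem holds for finite sums of the sheaves $\cO_{U}(k)$.

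We now use ascending induction on $i$, the case $i<0$ being trivial. Dualizing a surjection onto $\cF^{\vee}$ gives an exact sequence
$$0\rightarrow\cF\rightarrow P\rightarrow\cF'\rightarrow0,$$
where $P$ is a finite sum of sheaves $\cO_{U}(k)$ and $\cF'$ is locally free. Consider
$$H^{i-1}(U,P)\rightarrow H^{i-1}(U,\cF')\rightarrow H^{i}(U,\cF)\rightarrow H^{i}(U,P)\rightarrow H^{i}(U,\cF').$$
The maps $\alpha^{i-1}_{P}$, $\alpha^{i-1}_{\cF'}$ and $\alpha^{i}_{P}$ are bijective, so $\alpha^{i}_{\cF}$ is injective. The same then holds for $\alpha^{i}_{\cF'}$, and the five lemma shows that $\alpha^{i}_{\cF}$ is surjective.
\end{proof}

\subsection{Applications}

\begin{cor}\label{corVan}
For every coherent sheaf $\cF$ on a quasi-projective scheme $U$ over $K$,
$$H^{i}(U^{an},\cF^{an})=0 \quad \text{for $i>\cd(U)$}.$$
\end{cor}

\begin{proof}
We have $\bq(U)\leq\cd(U)$, so Theorem \ref{thmHigh} applies.
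\end{proof}

\begin{cor}\label{corCM}
Let $Y\subset\PP^{n}_{K}$ be a Cohen-Macaulay closed subscheme of pure codimension $r\geq1$, and let $\cF$ be a locally free sheaf of finite rank on $U=\PP^{n}_{K}\setminus Y$. Then $\alpha^{i}_{\cF}$ is an isomorphism for all $i\neq r-1$.
\end{cor}

\begin{proof}
In characteristic $p$, Peskine and Szpiro \cite[Ch. III, \S 4]{PS} proved that $\bq(U)\leq r-1$. If $j:U\hookrightarrow\PP^{n}_{K}$ is the inclusion and $\cG$ is locally free on $U$, then $R^{i}j_{*}\cG$ is coherent for $i\leq r-2$ by Grothendieck's finiteness theorem \cite[Exp. VIII]{SGA2}. Hence $\bp(U)\geq r-1$. Now apply Theorems \ref{thmHigh} and \ref{thmLow}.
\end{proof}

\begin{ex}\label{exSharp}
Let $U$ be the complement of a rational point in $\PP^{r}_{K}$. It is the total space of $\cO(1)$ over $\PP^{r-1}_{K}$, and so
$$H^{r-1}(U,\cO_{U})=\bigoplus_{m\geq0}H^{r-1}(\PP^{r-1}_{K},\cO(-m)).$$
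This space is infinite-dimensional, and therefore $\bp(U)=\bq(U)=r-1$. The analytic group consists of all rapidly decreasing infinite sums of such classes. Thus $\alpha^{r-1}_{\cO_{U}}$ is not surjective, and neither range in Theorem \ref{thm.1} can be enlarged.
\end{ex}

\begin{rmk}\label{rmkRoberts}
Theorem \ref{thmFac} holds in every characteristic, but the passage from one pole order to all pole orders depends on Frobenius. Its simplest instance is already false in characteristic zero. In characteristic $p$, if the class $1/(x_{1}x_{2}x_{3})$ vanishes in $H^{3}_{(x_{1},x_{2},x_{3})}(B)$, then so do its Frobenius powers, and the whole module is zero. For
$$B=\C[x_{1},x_{2},x_{3},y_{1},y_{2},y_{3}]/(x_{1}^{2}x_{2}^{2}x_{3}^{2}-y_{1}x_{1}^{3}-y_{2}x_{2}^{3}-y_{3}x_{3}^{3})$$
this class vanishes, yet Roberts \cite{roberts} showed that the module does not.
\end{rmk}

\section{Cohomological Dimension in Families}

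We end with an application of Proposition \ref{propDiag} that involves no analysis. For open subsets of smooth affine schemes, statements of this kind follow from Lyubeznik's theory of $F$-modules \cite{lyubeznik}, which depends on the flatness of Frobenius. Flatness is not needed here.

\begin{thm}\label{thmFam}
Let $A$ be a Noetherian domain, $\eta$ the generic point of $\Spec A$, and $\cU$ a quasi-projective scheme over $A$. There is a dense open subset of $\Spec A$ in which every point $z$ of positive residue characteristic satisfies
$$\cd(\cU_{z})\leq\cd(\cU_{\eta}).$$
\end{thm}

\begin{proof}
We may assume $\cU_{\eta}$ is nonempty. Write $\cU_{\eta}=X\setminus D$ as in Setting \ref{set1}, and let $q=\cd(\cU_{\eta})$. After inverting an element of $A$, we may extend $(X,\cO(1))$ to a projective scheme $\cX$ over $A$ with a very ample sheaf. We may also extend $\cO_{X}(D)$ and its canonical section to a pair $(\cL,s)$ such that $\cU=\{s\neq0\}$.

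Let $r$ and $J$ be as in Proposition \ref{propDiag}. For $l>q$ and $j\in J$, the finite-dimensional spaces $H^{l}(X,\cO_{X}(mD)(-j))$ have direct limit zero. So there are integers $1=b_{0}<b_{1}<\cdots<b_{r}=b$ such that the sequence
$$\cO_{X}(b_{0}D)\rightarrow\cO_{X}(b_{1}D)\rightarrow\cdots\rightarrow\cO_{X}(b_{r}D)$$
satisfies the hypothesis of that proposition. Hence $\cO_{X}(D)\rightarrow\cO_{X}(bD)$ factors through $\cP^{\leq q}$. By Lemma \ref{lemSpread}, after inverting another element of $A$, the map $s^{b-1}:\cL\rightarrow\cL^{b}$ factors through an iterated extension of finitely many objects $\cO_{\cX}(k_{\mu})[-t_{\mu}]$, with $k_{\mu}>0$ and $t_{\mu}\leq q$.

Let $z\in\Spec A$ have residue characteristic $p>0$, and let $\cF$ be a coherent sheaf on $\cX_{z}$. Pull the factorization back to $\cX_{z}$, and then by the $e$th power of Frobenius. With $h=p^{e}$, the map $\cL^{h}\rightarrow\cL^{bh}$ on $\cX_{z}$ factors through an iterated extension of the objects $\cO(k_{\mu}h)[-t_{\mu}]$. By Serre vanishing, the map
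$$H^{l}(\cX_{z},\cF\otimes\cL^{h})\rightarrow H^{l}(\cX_{z},\cF\otimes\cL^{bh})$$
is zero for $l>q$ and $e\gg0$. Therefore,
$$H^{l}(\cU_{z},\cF)=\varinjlim_{m}H^{l}(\cX_{z},\cF\otimes\cL^{m})=0 \quad \text{for $l>q$}.$$
Every coherent sheaf on $\cU_{z}$ extends to $\cX_{z}$, so $\cd(\cU_{z})\leq q$.
\end{proof}

\begin{cor}
If $\cU$ is a quasi-projective scheme over $\Z$, then $\cd(\cU_{\mathbb{F}_{p}})\leq\cd(\cU_{\mathbb{Q}})$ for all but finitely many primes $p$.
\end{cor}

\end{document}
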